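\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\zgot}{\mathfrak{z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Hess}{\operatorname{Hess}}
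\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The facets of moment polytopes in real symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the real part of a Hamiltonian manifold $M$ with proper moment map. When $M$ is K\"ahler, Paradan described the moment polytope of $Z$ by inequalities indexed by real Ressayre pairs. We remove the K\"ahler hypothesis by means of a cohomological notion of Ressayre pair, and we determine which inequalities are facets. Suppose that the polytope has full dimension, and that $\pi_2(M)=0$ or the symplectic class is very general. Then the facets meeting the open Weyl chamber are in bijection with the regular pairs whose hyperplane touches the polytope. In particular, Paradan's inequalities for the projections of orbits in isotropy representations of symmetric spaces are irredundant.
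\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be a compact connected Lie group with an involution $\sigma$, and let $K$ be the identity component of $U^\sigma$. We write $\ugot=\kgot\oplus\pgot$ with $\pgot=\ugot^{-\sigma}$, and we identify $\ugot^*$ with $\ugot$ by a scalar product invariant under $U$ and $\sigma$. We fix a maximal abelian subspace $\agot\subset\pgot$, a $\sigma$-stable maximal torus $T$ with $\agot\subset\tgot$, and a Weyl chamber $\tgot_+$ such that $\agot_+=\tgot_+\cap\agot$ is a chamber of the restricted root system. The interior of $\agot_+$ in $\agot$ is denoted by $\agot_+^\circ$.

Let $(M,\Omega)$ be a connected symplectic $U$-manifold with a {\em proper} equivariant moment map $\Phi:M\to\ugot$. The functions $\Phi^\gamma=\langle\Phi,\gamma\rangle$ satisfy
$$
d\Phi^\gamma\vert_m=-\Omega(\gamma\cdot m,-),\qquad \gamma\cdot m=\tfrac{d}{dt}\big\vert_{t=0}e^{t\gamma}m .
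$$
With this sign, a Hermitian line of weight $\chi$ has moment map $\frac12|v|^2\chi$. No complex structure is given on $M$. A {\em real structure} is an involution $\tau$ of $M$ such that
$$
\tau^*\Omega=-\Omega,\qquad \tau(um)=\sigma(u)\tau(m),\qquad \Phi\circ\tau=-\sigma\circ\Phi .
$$
We assume that $Z=M^\tau$ is non-empty, and we put
$$
\Delta_\ugot(M)=\Phi(M)\cap\tgot_+,\qquad \Delta_\pgot(Z)=\Phi(Z)\cap\agot_+ .
$$

\begin{theorem}[\cite{Kir84b,Sja98,LMTW} and \cite{OS}]\label{th:classical}
The set $\Delta_\ugot(M)$ is closed, convex and locally polyhedral, and the fibers of $\Phi$ are connected. Moreover $\Delta_\pgot(Z)=\Delta_\ugot(M)\cap\agot$.
\end{theorem}

This theorem does not provide the inequalities of the polytopes. When $M$ is K\"ahler and $U_\C$ acts holomorphically, Paradan found a complete system of inequalities, first for $\Delta_\ugot(M)$ \cite{ParK} and then for $\Delta_\pgot(Z)$ \cite{ParI}, by adapting the well covering pairs of Ressayre \cite{Res10}. Two questions remain.

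\begin{enumerate}
\item {\em Is there such a system for every Hamiltonian manifold?} Ressayre pairs are defined through the action of a Borel subgroup, whereas $M$ may have no invariant K\"ahler structure \cite{Woo98}. In this generality, Sjamaar \cite{Sja98} describes the polytope near any point that is already known to belong to it.

\item {\em Which inequalities are facets?} For complex Horn cones and branching cones, the answer is given by the irredundancy theorems of Knutson-Tao-Woodward \cite{KTW} and Ressayre \cite{Res10}. For the real cones attached to symmetric spaces, Paradan obtained complete lists \cite{ParII,Par25}. The monograph \cite{Par25} sets minimal lists as a goal, and conjectures minimality for the cone studied by Fomin-Fulton-Li-Poon \cite{FFLP}.
\end{enumerate}

We answer the first question in Theorem \ref{th:complete}. We answer the second in Theorem \ref{th:main}, for all Hamiltonian manifolds satisfying a genericity condition on $[\Omega]$ that cannot be dropped. The condition is empty when $\pi_2(M)=0$, and the irredundancy of Paradan's lists follows (Theorem \ref{th:isotropy}).

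The main idea is the following. Although $M$ is not algebraic, it has affine local models. We show that a single cohomology class on $M$ controls two things in these models: the degree of Ressayre's map, and the divisor over which this map fails to be proper. Degree one makes the map birational, and the genericity of $[\Omega]$ makes a multiple of the divisor principal.

Several ingredients come from earlier work. The use of Schubert cycles to bound eigenvalues goes back to Hersch-Zwahlen \cite{HZ}; see \cite{BS,KLM} for general groups and symmetric spaces. Equivariant classes vanishing over a half-space were used by Tolman-Weitsman \cite{TW} and Goldin \cite{Gol} to compute the cohomology of quotients. We construct pairs by orthogonal projection on the polytope, as in \cite{ParK,ParI}, but with a Hessian computation close to that of Vergne-Walter \cite{VW} in place of the Kirwan-Ness stratification. The trace condition and its use are due to Belkale-Kumar \cite{BK}. Divisors defined by Schubert varieties of codimension one appear in the work of Belkale and Kiers \cite{Bel,BKi}. Finally, the extension of eigenfunctions in \S\ref{sec:proof-face} is Ressayre's argument \cite{Res10}, applied to a parabolic subgroup.

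\section{Statement of the main results}

We fix a connected component $\Zcal$ of $Z$ and put $\Delta_\pgot(\Zcal)=\Phi(\Zcal)\cap\agot_+$. Homology and cohomology have rational coefficients unless otherwise stated.

\subsection{Schubert cycles and degree}

Let $G=U_\C$. We view the roots as real linear forms on $\tgot$. Let $R^+$ be the set of positive roots, and let $B\subset G$ be the Borel subgroup whose roots are the {\em negative} ones. For $\gamma\in\tgot$ we put
$$
R_\gamma=\{\alpha\in R^+,\ \alpha(\gamma)>0\},\qquad d_\gamma=|R_\gamma| .
$$
The adjoint orbit $\Fcal=U\gamma$ is identified with $G/P_\gamma$, where the roots of the parabolic subgroup $P_\gamma$ are those with $\alpha(\gamma)\geq0$. The Schubert variety $X_\gamma=\overline{B\gamma}\subset\Fcal$ has complex dimension $d_\gamma$. Its boundary $\partial X_\gamma=X_\gamma\setminus B\gamma$ is a union of Schubert varieties of dimension $d_\gamma-1$.

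Since $M\times\Fcal\simeq U\times_{U_\gamma}M$, we have $H^*_{U_\gamma}(M)=H^*_U(M\times\Fcal)$. Thus a class $\eta\in H^{2d_\gamma}_{U_\gamma}(M)$ defines an ordinary class $\hat\eta\in H^{2d_\gamma}(M\times\Fcal)$.

\begin{definition}
The {\em degree} of $\eta$ is $\deg\eta=\langle\hat\eta,\{m\}\times[X_\gamma]\rangle$. It does not depend on $m\in M$.
\end{definition}

\subsection{Cohomological Ressayre pairs}

Let $\gamma\in\agot$ be non-zero and {\em rational}, meaning that it generates a circle of $T$. Consider a real representation $E$ of this circle without non-zero fixed vector. It has a unique invariant complex structure for which the eigenvalues of $\gamma$ are $-ia_1,\ldots,-ia_d$ with all $a_j>0$. We always orient $E$ by this complex structure, and we put $\Tr_\gamma(E)=\sum_j a_j$.

Let $C$ be a connected component of $M^\gamma=\{m,\ \gamma\cdot m=0\}$, and let $c$ be the value of $\Phi^\gamma$ on $C$. The function $\Phi^\gamma$ is Morse-Bott, and the fibers of its negative normal bundle $N^-_C$ are representations of the above type, say of real dimension $2d$. We write $M^{\leq c}=\{\Phi^\gamma\leq c\}$, and define $M^{<c}$ similarly. The equivariant Morse-Bott lemma and the Thom isomorphism give
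$$
H^{2d}_{U_\gamma}(M^{\leq c},M^{\leq c}\setminus C)\simeq H^{2d}_{U_\gamma}(N_C^-,N_C^-\setminus C)\simeq\Q .
$$
We denote by $u_C$ the generator given by the Thom class, as well as its image in $H^{2d}_{U_\gamma}(M^{\leq c})$.

\begin{definition}\label{def:pair}
Suppose that $C$ meets $\Zcal$. We call $(\gamma,C)$ a {\bf cohomological Ressayre pair} of $\Zcal$ if the following conditions hold.
\begin{itemize}
\item[{\rm (R1)}] $N^-_C$ has real rank $2d_\gamma$, and $\Tr_\gamma(N_C^-)=\sum_{\alpha\in R_\gamma}\alpha(\gamma)$.
\item[{\rm (R2)}] $u_C$ is the restriction to $M^{\leq c}$ of a class $\eta\in H^{2d_\gamma}_{U_\gamma}(M)$ of degree $1$.
\end{itemize}
The pair is {\bf regular} if for some $z\in C\cap\Zcal$ the space $\pgot_z=\{\beta\in\pgot,\ \beta\cdot z=0\}$ is equal to $\R\gamma$. It is {\bf supporting} if the set
$$
F(\gamma,C)=\{\xi\in\Delta_\pgot(\Zcal),\ \langle\xi,\gamma\rangle=\Phi^\gamma(C)\}
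$$
is non-empty. We identify $(\gamma,C)$ with $(t\gamma,C)$ for $t>0$.
\end{definition}

\begin{remark}\label{rem:algebraic}
{\rm When $M$ is compact, $H^*_{U_\gamma}(M^{\leq c})$ injects into the equivariant cohomology of $M^\gamma\cap M^{\leq c}$ \cite{Kir84a}. Condition (R2) is then a linear system: we look for a class of degree $1$ that restricts to the Euler class of $N_C^-$ on $C$, and to zero on the other components of $M^\gamma\cap M^{\leq c}$. When $M$ is projective, $u_C$ is the restriction of the class of $\overline{C^+}$, where $C^+$ is the ascending Bialynicki-Birula cell. This class has degree $1$ if Ressayre's map $B\times_{B\cap P_\gamma}C^+\to M$ is birational.}
\end{remark}

\subsection{Main results}

\begin{theorem}\label{th:complete}
Let $\xi\in\agot_+$. The following are equivalent.
\begin{enumerate}
\item $\xi\in\Delta_\pgot(\Zcal)$.
\item $\xi\in\Delta_\ugot(M)$.
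\item $\langle\xi,\gamma\rangle\geq\Phi^\gamma(C)$ for every cohomological Ressayre pair $(\gamma,C)$ of $\Zcal$.
\end{enumerate}
\end{theorem}

For compact $M$, this gives a description in terms of fixed points. When $U$ is a torus, it reduces to the theorems of Atiyah, Guillemin-Sternberg and Duistermaat \cite{Ati,GS,Dui}.

\begin{corollary}\label{cor:fixed}
Let $M$ be compact. For a rational $\gamma\in\agot$ and a class $\eta\in H^{2d_\gamma}_{U_\gamma}(M)$ of non-zero degree, let $c(\eta)$ be the minimum of $\Phi^\gamma$ on the components $A$ of $M^T$ such that $\eta\vert_A\neq0$ in $H_T^*(A)$. The inequalities $\langle\xi,\gamma\rangle\geq c(\eta)$ define $\Delta_\pgot(\Zcal)$ in $\agot_+$.
\end{corollary}

We turn to the question of facets.

\begin{definition}
We say that $M$ is {\bf non-resonant} if $\tau_*a=a$ for every class $a\in H_2(M)$ that is represented by a sphere and satisfies $\int_a\Omega=0$.
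\end{definition}

This holds if $\pi_2(M)=0$. It also holds if $[\Omega]$ spans the anti-invariant part $H^2(M,\R)^{-\tau}$. In general it excludes only a countable union of hyperplanes of $H^2(M,\R)^{-\tau}$.

The manifold $C$ is a Hamiltonian $U_\gamma$-manifold. We form its polytope $\Delta_{\ugot_\gamma}(C)$ in the chamber of $U_\gamma$ that contains $\tgot_+$, and we put $\Delta_\pgot(C)=\Delta_{\ugot_\gamma}(C)\cap\agot$.

\begin{theorem}\label{th:face}
Let $(\gamma,C)$ be a cohomological Ressayre pair of $\Zcal$.
\begin{enumerate}
\item We have $F(\gamma,C)=\Delta_\pgot(C)\cap\agot_+$.
\item If $M$ is non-resonant and the pair is supporting, then $\dim F(\gamma,C)=\dim\Delta_\pgot(C)$, and no simple root of $U$ belonging to $R_\gamma$ vanishes identically on $F(\gamma,C)$.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that $M$ is non-resonant and that $\Delta_\pgot(\Zcal)$ has non-empty interior in $\agot$. Then $(\gamma,C)\mapsto F(\gamma,C)$ is a bijection between
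\begin{itemize}
\item the regular supporting cohomological Ressayre pairs of $\Zcal$,
\item the facets of $\Delta_\pgot(\Zcal)$ that meet $\agot_+^\circ$.
\end{itemize}
Hence the inequalities of these pairs define $\Delta_\pgot(\Zcal)$ in $\agot_+$, and none of them can be omitted.
\end{theorem}

The theorem does not say which walls of $\agot_+$ contain facets.

\begin{remark}
{\rm These results also hold for $\Delta_\ugot(M)$ when there is no real structure. One reads $U,\ugot,\tgot,M$ for $K,\pgot,\agot,\Zcal$, and $a=0$ for $\tau_*a=a$. The proofs are the same, with the steps involving $\tau$ and $\sigma$ deleted.}
\end{remark}

\begin{remark}
{\rm Neither ``supporting'' nor ``non-resonant'' can be removed. Let $M$ be the product of two regular orbits of $SU(4)$, with spectra $\lambda$ and $\mu=(3,1,-1,-3)$, and let $\tau$ be complex conjugation. Lidskii's inequality $\xi_2+\xi_4\leq\lambda_2+\lambda_4+\mu_1+\mu_2$ comes from a regular pair, by Remark \ref{rem:algebraic}. On the chamber we have $\xi_2+\xi_4\leq0$, with equality only on a half-line. For $\lambda$ close to $\mu$, Lidskii's inequality is therefore strict on the whole polytope. For $\lambda=2\mu$ it is an equality at the point $(3,3,-3,-3)$ of the polytope, but it defines a face of dimension at most $1$ in a polytope of dimension $3$.}
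\end{remark}

\subsection{Isotropy representations of symmetric spaces}\label{sec:isotropy}

Let $U$ be a $\sigma$-stable subgroup of a compact connected group $\widetilde U$ with involution $\sigma$. Objects attached to $\widetilde U$ carry a tilde, and we take $\agot\subset\tilde\agot$. Let $\pi:\tilde\ugot\to\ugot$ be the orthogonal projection, and consider the cone
$$
\Pi=\big\{(\tilde\xi,\xi)\in\tilde\agot_+\times\agot_+,\ -\xi\in\pi(\widetilde K\tilde\xi)\big\}.
$$
Let $\Sigma$ be the set of non-zero weights of $\agot$ in $(\tilde\ugot/\ugot)_\C$. We assume that $\Sigma$ spans $\agot^*$. Under the standing assumption of \cite{ParII}, one reduces to this case by dividing by a central torus. For $\gamma\in\agot$, let $\iota:U\gamma\to\widetilde U\gamma$ be the inclusion.

\begin{theorem}\label{th:isotropy}
The facets of $\Pi$ that meet $\tilde\agot_+^\circ\times\agot_+^\circ$ are given, each exactly once, by the inequalities
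$$
\langle\tilde\xi,\tilde\gamma\rangle+\langle\xi,\gamma\rangle\geq0,
$$
where $\gamma\in\agot$ is non-zero, $\tilde\gamma\in\widetilde K\gamma\cap\tilde\agot$, the couple $(\tilde\gamma,\gamma)$ is taken up to a positive factor, and
\begin{itemize}
\item[a)] the weights in $\Sigma$ that vanish on $\gamma$ have common kernel $\R\gamma$,
\item[b)] $[X_\gamma]\cdot\iota^*[\widetilde X_{\tilde\gamma}]=[pt]$ in $H^*(U\gamma)$,
\item[c)] $\sum_{\alpha\in R_\gamma}\alpha(\gamma)+\sum_{\alpha\in\widetilde R_{\tilde\gamma}}\alpha(\tilde\gamma)=\sum_{\alpha\in\widetilde R^+}|\alpha(\gamma)|$.
\end{itemize}
\end{theorem}

After the change $\xi\mapsto-w_0\xi$, where $w_0$ is the longest element of the restricted Weyl group, this is the list of the main theorem of \cite{ParII}. Paradan proved that it is complete; the new assertion is that it is irredundant. When $\widetilde U=U^s$, another minimal list was available from \cite{Res10}, because the cone then depends only on the restricted Weyl group \cite{KLM}.

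The theorem applies to the cone of singular values of $A$, $B$ and $A+B$, for $p\times q$ matrices. It also applies to the cone $\mathcal A(p,q)$ relating the spectrum of a Hermitian matrix to the singular values of an off-diagonal block. The introduction of \cite{Par25} notes that the complete system of \cite{FFLP} for $\mathcal A(p,q)$ is contained in Paradan's, and conjectures that the two are equal and minimal. For the system defined by $a)$, $b)$, $c)$, and leaving aside the inequalities of the chamber, both assertions follow: an irredundant system has no proper complete subsystem.

\section{Morse theory of the functions $\Phi^\gamma$}

Let $\gamma\in\tgot$ and $\xi\in\tgot_+$. A prime denotes an object attached to the connected group $U'=U_\xi$. Thus $G'=U'_\C$, $B'=B\cap G'$, $\Fcal'=U'\gamma$, $X'=\overline{B'\gamma}$, $\partial X'=X'\setminus B'\gamma$, and
$$
R'_\gamma=\{\alpha\in R_\gamma,\ \alpha(\xi)=0\},\qquad d'=|R'_\gamma|=\dim_\C X' .
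$$

\subsection{Height functions on Schubert varieties}

The orbit $\Dcal\subset\Fcal$ of $\gamma$ under the parabolic subgroup $G'B$ is the descending manifold of the height function $x\mapsto\langle\xi,x\rangle$ along its critical component $\Fcal'$. The gradient flow defines a $U'$-equivariant fiber bundle $p:\Dcal\to\Fcal'$, whose fibers are the orbits of the unipotent radical of $G'B$. In particular $B\gamma=p^{-1}(B'\gamma)$. We record the resulting standard facts (see \cite{DKV}).

\begin{lemma}\label{lem:flag}
\begin{enumerate}
\item On $\overline\Dcal$, which contains $X_\gamma$, we have $\langle\xi,x\rangle\leq\langle\xi,\gamma\rangle$, with equality exactly on $\Fcal'$.
\item The tangent space to $p^{-1}(\gamma)$ at $\gamma$ is $\nu=\bigoplus_{\alpha\in R_\gamma\setminus R'_\gamma}\ggot_{-\alpha}$, and the Hessian of the height function is negative definite on it.
\item $X_\gamma\cap\Dcal=p^{-1}(X')$ and $\partial X_\gamma\cap\Dcal=p^{-1}(\partial X')$.
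\end{enumerate}
\end{lemma}

\subsection{Cross-sections}

In a neighborhood of $\Phi^{-1}(\xi)$, the set $S=\Phi^{-1}(\ugot')$ is a $U'$-invariant symplectic submanifold of $M$.

\begin{lemma}\label{lem:section}
Let $m\in M^\gamma\cap\Phi^{-1}(\xi)$. Let $N_m^-$ and $N_m^-(S)$ be the negative spaces at $m$ of $\Phi^\gamma$ and $\Phi^\gamma\vert_S$. Then $N_m^-\simeq N_m^-(S)\oplus\nu$ as real representations of $\exp(\R\gamma)$.
\end{lemma}

{\em Proof :} Let $L$ be the endomorphism of $\T_mM$ induced by $\gamma$. We have $\Hess\Phi^\gamma(v,w)=-\Omega(Lv,w)$. The decomposition $\T_mM=\T_mS\oplus(\ugot')^\perp\cdot m$ is $L$-stable and symplectically orthogonal, so it is orthogonal for the Hessian. Write $\beta\in(\ugot')^\perp$ as a sum of components $\beta_\alpha\in\ugot\cap(\ggot_\alpha\oplus\ggot_{-\alpha})$, with $\alpha(\xi)>0$. Then
$$
\Hess\Phi^\gamma(\beta\cdot m,\beta\cdot m)=\tfrac{d^2}{dt^2}\big\vert_{t=0}\langle e^{t\beta}\xi,\gamma\rangle=-\sum_\alpha\alpha(\xi)\alpha(\gamma)\|\beta_\alpha\|^2 .
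$$
The negative terms are those with $\alpha\in R_\gamma\setminus R'_\gamma$. $\Box$

\subsection{Thom classes}\label{sec:thom}

Suppose that $\gamma$ is rational, and let $C$ be a component of $M^\gamma$. The next fact is classical for compact $M$. We prove it in the Appendix.

\begin{proposition}\label{prop:extension}
The class $u_C$ is the restriction of a class in $H^*_{U_\gamma}(M)$.
\end{proposition}

We will work on $M\times\Fcal\simeq U\times_{U_\gamma}M$. There $\Phi^\gamma$ and $C$ correspond to
$$
h(m,x)=\langle\Phi(m),x\rangle\qquad{\rm and}\qquad \widehat C=U(C\times\{\gamma\}),
$$
and $u_C$ defines a class $\hat u_C\in H^*(\{h\leq c\},\{h\leq c\}\setminus\widehat C)$. This class takes the value $1$ on every small disc centered at a point of $C\times\{\gamma\}$ and tangent to a $\gamma$-stable maximal negative subspace of $\Hess h$. Indeed such a subspace projects isomorphically on $N_C^-$, and an equivariant isomorphism preserves our orientations.

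\section{Geometric properties of the pairs}

\subsection{The inequality of a pair}

\begin{proposition}\label{prop:inequality}
Let $(\gamma,C)$ be a cohomological Ressayre pair, let $c=\Phi^\gamma(C)$, and let $m\in M$ with $\xi=\Phi(m)\in\tgot_+$. Then $\langle\xi,\gamma\rangle\geq c$. If equality holds, the orbit $U_\xi m$ meets $C$, and every extension of $u_C$ to $M$ has degree $1$.
\end{proposition}

{\em Proof :} Suppose that $\langle\xi,\gamma\rangle\leq c$. By Lemma \ref{lem:flag}, the cycle $\{m\}\times X_\gamma$ lies in $\{h\leq c\}$. Hence every extension of $u_C$ has degree $\langle\hat u_C,\{m\}\times[X_\gamma]\rangle$. This number is $1$ by (R2), so the cycle contains a point $(m,x)$ of $\widehat C$. We get $c=\langle\xi,x\rangle\leq\langle\xi,\gamma\rangle\leq c$. By Lemma \ref{lem:flag} again, $x=u\gamma$ with $u\in U_\xi$, and then $u^{-1}m\in C$. $\Box$

\subsection{Construction of cohomological Ressayre pairs}

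Let $\zeta\in\agot_+^\circ$ be a point outside $\Delta_\pgot(\Zcal)$. The proper function $g=\frac12\|\Phi-\zeta\|^2$ attains its minimum over $\Zcal$ at some point $m$. The point of a $K$-orbit in $\pgot$ that is nearest to $\zeta$ is its intersection with $\agot_+$, so $\xi=\Phi(m)$ belongs to $\agot_+$.

\begin{proposition}\label{prop:construction}
There are cohomological Ressayre pairs $(\gamma,C)$ with $m\in C$ and with $\gamma$ arbitrarily close to $\xi-\zeta$.
\end{proposition}

{\em Proof :} We first take $\gamma=\xi-\zeta\neq0$. Then
$$
g=\tfrac12\|\gamma\|^2+\langle\Phi-\xi,\gamma\rangle+\tfrac12\|\Phi-\xi\|^2 .
$$
Since $g$ is $\tau$-invariant, $m$ is a critical point of $g$ on $M$. Hence $\gamma\cdot m=0$, and at $m$ we have
\begin{equation}\label{eq:hessian}
\Hess g=\Hess\Phi^\gamma+\|d\Phi\|^2 .
\end{equation}
For $\alpha\in R_\gamma$ we have $\alpha(\xi)=\alpha(\zeta)+\alpha(\gamma)>0$. Thus $R'_\gamma=\emptyset$.

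Let $L$ be the endomorphism of $\T_mM$ induced by $\gamma$, and let $N$ be its image. The form $\Hess\Phi^\gamma$ is non-degenerate on $N$. We claim that $\Hess g\geq0$ on $N$. The complex structure $I=L(-L^2)^{-1/2}$ of $N$ preserves $\Hess g$, because $g$ is $T$-invariant. It anticommutes with $\tau$. So $N$ is the sum of $N^\tau$ and $N^{-\tau}=IN^\tau$, and these spaces are orthogonal for the $\tau$-invariant form $\Hess g$. The claim follows, since $\Hess g\geq0$ on $N^\tau\subset\T_m\Zcal$.

Let $\beta\in[\gamma,\ugot']$. The vector $v=\beta\cdot m$ belongs to $N$, and $\Phi$ is constant along the curve $e^{t\beta}m$. Thus $d\Phi(v)=0$ and $\Hess g(v,v)=0$. By the claim, $\Hess g(v,N)=0$. Then (\ref{eq:hessian}) gives $\Hess\Phi^\gamma(v,N)=0$, so $v=0$. It follows that the image of $d\Phi$ is orthogonal to $[\gamma,\ugot']$. On the other hand, $d\Phi$ maps $N\cap\T_mS=L(\T_mS)$ into $[\gamma,\ugot']$. Hence $d\Phi$ vanishes on $N\cap\T_mS$, and there $\Hess\Phi^\gamma=\Hess g\geq0$. We have proved that
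\begin{equation}\label{eq:nearest}
R'_\gamma=\emptyset\qquad{\rm and}\qquad N_m^-(S)=0 .
\end{equation}

The closure of $\exp(\R\gamma)$ is a subtorus of $\exp(\agot)$ that fixes $m$. A weight of this torus that vanishes on $\gamma$ is zero. We may therefore replace $\gamma$ by a nearby rational element of its Lie algebra without changing the sign of any root, or of any weight of $\T_mM$. Then (\ref{eq:nearest}) still holds.

Let $C$ be the component of $M^\gamma$ containing $m$. By (\ref{eq:nearest}) and Lemma \ref{lem:section}, $N_m^-\simeq\nu=\bigoplus_{\alpha\in R_\gamma}\ggot_{-\alpha}$, which gives (R1). We have $X'=\{\gamma\}$. By Lemma \ref{lem:flag}, the cycle $\{m\}\times X_\gamma$ lies in $\{h\leq c\}$ and meets $\widehat C$ only at $(m,\gamma)$. Near this point it is a disc tangent to $\nu$. This is a maximal negative subspace for $\Hess h$, and its complex orientation is the one we chose. So an extension of $u_C$, which exists by Proposition \ref{prop:extension}, has degree $1$. $\Box$

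\subsection{The affine model}\label{sec:model}

Let $m\in M$ with $\xi=\Phi(m)\in\tgot_+$. Let $H\subset U'$ be the stabilizer of $m$, and let $O=U'm$. This orbit is isotropic, since $\Phi$ is constant on it. Let $V$ be the symplectic slice at $m$, with an $H$-invariant compatible complex structure. The {\em affine model} at $m$ is the smooth affine $G'$-variety
$$
Y_m=G'\times_{H_\C}V .
$$
A {\em weight} of $Y_m$ is a character $\chi$ of $B'$, viewed as an element of $\tgot$, such that a non-zero regular function satisfies $f(by)=\chi(b)f(y)$ for all $b\in B'$. With our choice of $B$, weights are dominant for $U'$. We use the following results of Sjamaar. The first two points are in \cite[\S6]{Sja98}, and the third is the holomorphic slice theorem \cite{Sja95}.

\begin{theorem}[Sjamaar]\label{th:model}
\begin{enumerate}
\item $Y_m$ is a K\"ahler Hamiltonian $U'$-manifold, equivariantly diffeomorphic to a vector bundle over $O$. A neighborhood of $O$ in $Y_m$ is isomorphic, as a Hamiltonian $U'$-manifold, to a neighborhood of $O$ in $S$.
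\item Near $\xi$, the polytope $\Delta_\ugot(M)$ coincides with the translate by $\xi$ of the convex cone generated by the weights of $Y_m$.
\item If $x\in\Phi^{-1}(\xi)$ lies in the above neighborhood, then a $G'$-invariant open neighborhood of $x$ in $Y_m$ is equivariantly biholomorphic to a neighborhood of the base point in $Y_x$.
\end{enumerate}
\end{theorem}

For the rest of this section, $(\gamma,C)$ is a cohomological Ressayre pair, $\eta$ is a class as in (R2), $d=d_\gamma$, and $m$ is a point of $C$ with $\xi=\Phi(m)\in\agot_+$. We write $Y=Y_m$, and we shrink $S$ to a small invariant disc bundle around $O$ in $Y$. We scale $\gamma$ so that $\lambda(e^{is})=\exp(s\gamma)$ defines a one-parameter subgroup $\lambda:\C^*\to G'$.

Each component of $Y^\gamma$ is a vector bundle over a component of $O^\gamma$. Let $C_1,\ldots,C_k$ be those whose intersection with $O$ lies in $C$, with $m\in C_1$. Then $C\cap S=\bigcup_iC_i\cap S$. Since $Y$ is smooth and affine,
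$$
C_i^+=\{y\in Y,\ \lim_{t\to0}\lambda(t)y\in C_i\}
$$
is a smooth irreducible closed subvariety, stable under $P_\gamma\cap G'$. Its normal space at $y\in C_i\cap O$ is $N_y^-(S)$. So (R1) and Lemma \ref{lem:section} give
\begin{equation}\label{eq:local-R1}
{\rm codim}_\C\, C_i^+=d',\qquad \Tr_\gamma(\T_yY/\T_yC_i^+)=\sum_{\alpha\in R'_\gamma}\alpha(\gamma)\quad{\rm for}\ y\in C_i .
\end{equation}
The subvarieties $W_i=G'(C_i^+\times\{\gamma\})=U'(C_i^+\times\{\gamma\})$ of $Y\times\Fcal'$ are closed, smooth and disjoint. They have codimension $d'$, and they are fiber bundles over $\Fcal'$. We put $W=\bigcup_iW_i$ and
$$
E_i=W_i\cap(Y\times X'),\qquad \partial E_i=W_i\cap(Y\times\partial X') .
$$
The variety $E_i$ is irreducible, of the same dimension as $Y$, and the projection $q_i:E_i\to Y$ is proper. We compare the two objects
$$
D=\sum_i(q_i)_*[\partial E_i]\qquad{\rm and}\qquad \theta=\hat\eta/[\partial X_\gamma] .
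$$
The first is an effective divisor on $Y$. The second is the class in $H^2(M)$ defined by $\theta(a)=\langle\hat\eta,a\times[\partial X_\gamma]\rangle$.

\begin{proposition}\label{prop:localization}
We have $\sum_i\deg q_i=1$. The classes $[D]$ and $\theta$ have the same restriction to $O$.
\end{proposition}

{\em Proof :} The manifold $\Ncal=S\times\Dcal$ is both a submanifold of $M\times\Fcal$ and an open subset of $Y\times\Dcal$. If $(s,x)\in\Ncal\cap\widehat C$, then $x$ commutes with $\Phi(s)$, so $x\in\ugot'\cap\Dcal=\Fcal'$. Thus $\Ncal\cap\widehat C$ is equal to $\widehat C'=U'((C\cap S)\times\{\gamma\})$.

Let us compute the Hessian of $h\vert_\Ncal$ at $(s,\gamma)\in\widehat C'$. As $\Phi(S)\subset\ugot'$, the function $h\vert_\Ncal$ is invariant under the center of $U'$ acting on the factor $\Dcal$ alone. Hence $\nu$ is orthogonal to the tangent space of $S\times\Fcal'$ for the Hessian. On $\nu$ the Hessian is negative definite, because $\Phi(s)$ is close to $\xi$. On $S\times\Fcal'\simeq U'\times_{U'_\gamma}S$, the function $h$ corresponds to $\Phi^\gamma\vert_S$. Therefore $h\vert_\Ncal$ is Morse-Bott along $\widehat C'$, with negative space $N_s^-(S)\oplus\nu$, of real dimension $2d$.

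It follows that a class in $H^{2d}(\Ncal^{\leq c},\Ncal^{\leq c}\setminus\widehat C')$ is determined by its values on the corresponding negative discs. The restriction of $\hat u_C$ takes the value $1$ on them, by \S\ref{sec:thom}. Since $\lambda(e^t)$ is the gradient flow of $\Phi^\gamma$ on $Y$, we have $W\cap\Ncal^{\leq c}=\widehat C'$. So the Thom class of the complex submanifold $W\subset Y\times\Dcal$ restricts to a class in the same group. The normal space of $W$ at $(s,\gamma)$ is $N_s^-(S)\oplus\nu$, with negative weights, so this class also takes the value $1$. The two classes are therefore equal.

Let $a$ be a cycle in $O$, and let $(A,A')$ be $(X_\gamma,X')$ or $(\partial X_\gamma,\partial X')$. By Lemma \ref{lem:flag}, $O\times A$ lies in $\{h\leq c\}$, and it meets $\widehat C$ only inside its open subset $O\times p^{-1}(A')\subset\Ncal$. By excision, $\langle\hat\eta,a\times[A]\rangle$ is the intersection number of $W$ with $a\times p^{-1}(A')$ in $Y\times\Dcal$. The section $\Fcal'$ of $p$ meets $p^{-1}(A')$ transversally along $A'$. We obtain
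$$
\langle\hat\eta,a\times[A]\rangle=\langle[W],a\times[A']\rangle ,
$$
where the right-hand side is computed in $Y\times\Fcal'$. Finally $W$ is transverse to $Y\times A'$, being a bundle over $\Fcal'$. So the class $[W]/[A']\in H^*(Y)$ is dual to the direct image of the cycle $W\cap(Y\times A')$. This direct image is $(\sum_i\deg q_i)[Y]$ for $A'=X'$, and $D$ for $A'=\partial X'$. $\Box$

\subsection{Birationality}

\begin{proposition}\label{prop:birational}
We have $k=1$, the map $q_1$ is birational, and $q_1(\partial E_1)$ does not contain $C_1$.
\end{proposition}

{\em Proof :} Let $\ngot=\bigoplus_{\alpha\in R'_\gamma}\ggot_{-\alpha}$. On $E_i\setminus\partial E_i\simeq\exp(\ngot)\times C_i^+$, the map $q_i$ is $(n,y)\mapsto ny$. It is \'etale at $(n,y)$ if and only if the infinitesimal action
$$
\rho_y:\ngot\longrightarrow\T_yY/\T_yC_i^+
$$
is bijective. The determinant $\det\rho$ is a $\lambda$-invariant section of a line bundle on $C_i^+$. By (\ref{eq:local-R1}), $\lambda$ acts trivially on the fibers of this bundle over $C_i$. Its pull-back by the map $\C\to C_i^+$ extending $t\mapsto\lambda(t)y$ is thus equivariantly trivial, and $\det\rho$ vanishes at $t=1$ if and only if it vanishes at $t=0$. Hence
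\begin{equation}\label{eq:good}
\deg q_i>0\quad\Longleftrightarrow\quad \det\rho\ \hbox{is not identically zero on}\ C_i .
\end{equation}

Call a point $x\in C\cap\Phi^{-1}(\xi)$ {\em good} if, in the model $Y_x$, the section $\det\rho$ is not identically zero on the component of $Y_x^\gamma$ through the base point. This can be tested on any non-empty open subset of that component. By the third point of Theorem \ref{th:model}, the set of good points is open and closed in $C\cap\Phi^{-1}(\xi)$. The latter set is connected, as it is a fiber of the proper moment map of $C$. The variety $Y$ is the model at every point of $O$. So Proposition \ref{prop:localization} and (\ref{eq:good}) show that a good point exists. All points are then good, and all the integers $\deg q_i$ are positive. Their sum is $1$, which proves the first two assertions.

By Zariski's main theorem, the fibers of $q_1$ are connected. For a general $y\in C_1$, the map $q_1$ is \'etale at $(y,\gamma)$. This point is then the whole fiber over $y$, so $y\notin q_1(\partial E_1)$. $\Box$

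\subsection{The boundary divisor}

Let $G_\agot$ be the centralizer of $\agot$ in $G$. We consider the parabolic subgroups $Q=G_\agot B$ of $G$ and $Q'=G_\agot B'$ of $G'$. Since $G_\agot$ fixes $\gamma$, we have $Q\gamma=B\gamma$ and $Q'\gamma=B'\gamma$. In particular $D$ is $Q'$-stable.

\begin{proposition}\label{prop:principal}
If $M$ is non-resonant, a positive multiple of $D$ is the divisor of a $Q'$-eigenfunction $f\in\C[Y]$, and $f$ is not identically zero on $C_1$.
\end{proposition}

{\em Proof :} The anti-holomorphic extension of $\sigma$ to $G$ preserves $Q$ and $P_\gamma$. So $-\sigma$ is an anti-holomorphic involution of $\Fcal$ that preserves $\partial X_\gamma$, and it multiplies $[\partial X_\gamma]$ by $(-1)^{d-1}$. The involution $\hat\tau=\tau\times(-\sigma)$ of $M\times\Fcal$ preserves $h$. It preserves $\widehat C$, because $C$ meets $\Zcal$. It anticommutes with the action of $\gamma$, so $\hat\tau^*\hat u_C=(-1)^d\hat u_C$.

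Let $a$ be a sphere in $O$. Both $a$ and $\tau(a)$ lie in $\Phi^{-1}(\xi)$, so their products with $\partial X_\gamma$ lie in $\{h\leq c\}$. Therefore
$$
\theta(\tau_*a)=(-1)^{d-1}\big\langle\hat u_C,\hat\tau_*(a\times[\partial X_\gamma])\big\rangle=-\theta(a) .
$$
As $O$ is isotropic, $\int_a\Omega=0$. Non-resonance gives $\tau_*a=a$ in $H_2(M)$, hence $\theta(a)=0$. By Proposition \ref{prop:localization}, $[D]$ vanishes on $\pi_2(O)$.

The variety $Y$ is an algebraic vector bundle over $G'/H_\C$, and every line bundle on $G'/H_\C$ has a $G'$-linearizable power. So a power of $\mathcal O(D)$ is the pull-back of the homogeneous line bundle defined by a character $\psi$ of $H$. Up to sign, its Chern class on $\pi_2(O)=\ker(\pi_1(H)\to\pi_1(U'))$ is the map induced by $\psi$. Thus $d\psi$ vanishes on ${\rm Lie}(H)\cap[\ugot',\ugot']$, and a power of $\psi$ extends to a character of $U'$. Hence a power of $\mathcal O(D)$ is trivial: we have $nD={\rm div}(f)$ with $n\geq1$.

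A function whose divisor is stable under a connected algebraic group is an eigenfunction of this group \cite[\S1]{KKV}. The last assertion follows from Proposition \ref{prop:birational}. $\Box$

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th:complete} and Corollary \ref{cor:fixed}}

The implication $1\Rightarrow2$ is clear, and $2\Rightarrow3$ is Proposition \ref{prop:inequality}. To prove $3\Rightarrow1$, let $\zeta_0\in\agot_+$ be at distance $r>0$ from the closed set $\Phi(\Zcal)$. As in \cite{ParI}, we choose $\zeta\in\agot_+^\circ$ with $\|\zeta-\zeta_0\|<r/2$. Let $m$ and $\xi$ be as in Proposition \ref{prop:construction}. Since $\|\xi-\zeta\|>r/2$, we have
$$
\langle\zeta_0-\xi,\xi-\zeta\rangle=\langle\zeta_0-\zeta,\xi-\zeta\rangle-\|\xi-\zeta\|^2<0 .
$$
The proposition gives a pair with $\langle\zeta_0,\gamma\rangle<\langle\xi,\gamma\rangle=\Phi^\gamma(C)$. This proves the theorem.

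Now let $M$ be compact, and let $\eta$ be as in Corollary \ref{cor:fixed}. By Kirwan's injectivity theorem \cite{Kir84a,TW}, $\eta$ vanishes on $M^{<c(\eta)}$. If $\xi=\Phi(m)\in\agot_+$ satisfied $\langle\xi,\gamma\rangle<c(\eta)$, the cycle $\{m\}\times X_\gamma$ would lie in $\{h<c(\eta)\}$, and $\eta$ would have degree zero. So the inequalities of the corollary hold. They are sufficient by Theorem \ref{th:complete}, because a class as in (R2) satisfies $c(\eta)\geq\Phi^\gamma(C)$. $\Box$

\subsection{Proof of Theorem \ref{th:face}}\label{sec:proof-face}

Theorem \ref{th:complete} and Proposition \ref{prop:inequality} give $F(\gamma,C)=\Phi(C)\cap\agot_+$. This is the first point.

For the second, we choose $\xi\in F(\gamma,C)$ and $m\in C\cap\Phi^{-1}(\xi)$, and we use the notation of \S\ref{sec:model}. Let $f$ be the function of Proposition \ref{prop:principal}, and let $\chi_f$ be its weight. Let $\zgot\subset\tgot$ be the common kernel of the roots of $G_\agot$. We compare the convex sets
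$$
A=\Delta_{\ugot_\gamma}(C)\cap\zgot\qquad{\rm and}\qquad A_0=A\cap\tgot_+ .
$$

{\em Step 1: the local cones.} The variety $C_1=(U'_\gamma)_\C\times_{(H\cap U_\gamma)_\C}V^\gamma$ is the affine model at $m$ of the Hamiltonian $U_\gamma$-manifold $C$. Its weights are dominant for $U'_\gamma$, and the roots of $G_\agot$ are roots of $U'_\gamma$. So $\zgot$ cuts out a face $\Gamma$ of the cone of weights of $C_1$, and $\Gamma$ is generated by the weights lying in $\zgot$. Let $\Gamma_0$ be the set of $U'$-dominant elements of $\Gamma$. By Theorem \ref{th:model}, the sets $A$ and $A_0$ coincide near $\xi$ with $\xi+\Gamma$ and $\xi+\Gamma_0$. Since $f$ is a $Q'$-eigenfunction and $f\vert_{C_1}\neq0$, we have $\chi_f\in\Gamma_0$.

{\em Step 2: extension of eigenfunctions.} Let $\varphi\in\C[C_1]$ be an eigenfunction of weight $\chi\in\zgot$. Then $\chi$ is a character of $Q'$, and $\varphi$ is an eigenfunction of $Q'\cap(U'_\gamma)_\C$. The formula
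$$
\tilde\varphi([g,y])=\chi(g)\,\varphi\big(\lim_{t\to0}\lambda(t)y\big)
$$
defines a regular $Q'$-eigenfunction on $E_1\setminus\partial E_1=Q'\times_{Q'\cap P_\gamma}C_1^+$. As $q_1$ is proper and birational and $Y$ is smooth, $\tilde\varphi$ is a rational function on $Y$ that is regular outside $q_1(\partial E_1)$. Its polar divisor is thus supported in $D$. For large $n$, the function $f^n\tilde\varphi$ is regular on $Y$, so its weight $\chi+n\chi_f$ is $U'$-dominant. This weight also lies in $\Gamma$, hence in $\Gamma_0$. It follows that $\Gamma_0$ and $\Gamma$ span the same vector space, so $A_0$ and $A$ span the same affine space.

{\em Step 3: passage to $\agot$.} The involution $-\sigma$ preserves $\Phi(C)$ and $\zgot$. It permutes the positive roots that do not vanish on $\agot$, without changing their values on $\gamma$. Hence it preserves $A$ and $A_0$. By convexity, the projection $\frac12(1-\sigma):\tgot\to\agot$ maps $A$ onto $A\cap\agot=\Delta_\pgot(C)$, and $A_0$ onto $A_0\cap\agot=F(\gamma,C)$. By Step 2, these two sets have the same dimension.

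{\em Step 4: the simple roots in $R_\gamma$.} Let $\alpha\in R_\gamma$ be simple. We may suppose that $\alpha(\xi)=0$. Let $P^\alpha\subset G'$ be the minimal parabolic subgroup containing $B'$ that is attached to $\alpha$. Since $\alpha(\gamma)>0$, the Schubert variety $X''=\overline{B's_\alpha\gamma}$ is a component of $\partial X'$, and $P^\alpha X''=X'$. So the $B'$-stable subvariety $D_\alpha=q_1(W\cap(Y\times X''))$ satisfies $P^\alpha D_\alpha=Y$. As $\dim P^\alpha/B'=1$, it has codimension one, and it is a component of $D$.

If $\alpha(\chi_f)$ were zero, $f$ would be a $P^\alpha$-eigenfunction, and it would vanish on $P^\alpha D_\alpha=Y$. Therefore $\alpha(\chi_f)>0$. For small $\epsilon>0$, the point $\zeta=\xi+\epsilon\chi_f$ lies in $A_0$ and satisfies $\alpha(\zeta)>0$. Since $-\sigma(\zeta)\in A_0\subset\tgot_+$, the root $\alpha$ is positive at the point $\frac12(\zeta-\sigma(\zeta))$ of $F(\gamma,C)$. $\Box$

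\subsection{Proof of Theorem \ref{th:main}}

Let $(\gamma,C)$ be a pair, let $\Ccal$ be a component of $C\cap\Zcal$, and put $\pgot_\gamma=\pgot\cap\ugot_\gamma$. By Theorem \ref{th:complete} applied to $C$, the set $\Phi(\Ccal)$ is the saturation of $\Delta_\pgot(C)$ under the identity component $K_\gamma^0$ of $K\cap U_\gamma$. It lies in the hyperplane $\mathcal H=\{\langle-,\gamma\rangle=c\}$ of $\pgot_\gamma$. It has an interior point in $\mathcal H$ if and only if $\dim\Delta_\pgot(C)=\dim\agot-1$.

For $\beta\in\pgot_\gamma$, the function $\Phi^\beta\vert_C$ is $\tau$-invariant. So its restriction to $\Ccal$ is critical at $z$ exactly when $\beta\cdot z=0$. Hence
\begin{equation}\label{eq:submersion}
\Phi:\Ccal\to\mathcal H\ \hbox{is a submersion at}\ z\quad\Longleftrightarrow\quad\pgot_z\cap\pgot_\gamma=\R\gamma .
\end{equation}

{\em The map is well defined.} Suppose that the pair is regular and supporting. By (\ref{eq:submersion}) and Theorem \ref{th:face}, $F(\gamma,C)$ is a facet. If it did not meet $\agot_+^\circ$, it would lie in the kernel of a simple root $\alpha$ with $\alpha\vert_\agot\neq0$. Its inner normal $\gamma$ would be a positive multiple of $\alpha\vert_\agot$, so $\alpha$ would belong to $R_\gamma$. This contradicts Theorem \ref{th:face}.

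{\em Injectivity.} A facet determines the half-line $\R_{>0}\gamma$. If $\xi\in F(\gamma,C)\cap\agot_+^\circ$, then $U_\xi\subset U_\gamma$, and Proposition \ref{prop:inequality} shows that $\Phi^{-1}(\xi)\subset C$. So the facet also determines $C$.

{\em Surjectivity.} Let $F$ be a facet meeting $\agot_+^\circ$, and let $\xi\in\agot_+^\circ$ lie in its relative interior. We take $\zeta$ close to $\xi$ on the outer normal. The point of $\Delta_\pgot(\Zcal)$ nearest to $\zeta$ is $\xi$, so Proposition \ref{prop:construction} gives a pair with $\xi\in F(\gamma,C)$. Necessarily $F(\gamma,C)=F$. The set $\Phi(\Ccal)$ contains $K_\gamma^0(F\cap\agot_+^\circ)$, which has interior points in $\mathcal H$. By Sard's theorem, there is a point $z\in\Ccal$ with $\Phi(z)\in\agot_+^\circ$ at which $\Phi:\Ccal\to\mathcal H$ is a submersion. The space $\pgot_z$ centralizes $\Phi(z)$, so $\pgot_z\subset\agot\subset\pgot_\gamma$. By (\ref{eq:submersion}), $\pgot_z=\R\gamma$, and the pair is regular.

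The last assertion of the theorem holds because a closed convex locally polyhedral set with non-empty interior is the irredundant intersection of the half-spaces of its facets. $\Box$

\subsection{Proof of Theorem \ref{th:isotropy}}

As in \cite{ParII}, we use the action $(\tilde u,u)(k,X)=(\tilde uku^{-1},uX)$ of $\widetilde U\times U$ on $M=\T^*\widetilde U=\widetilde U\times\tilde\ugot$, with
$$
\Phi(k,X)=(kX,-\pi(X)),\qquad \tau(k,X)=(\sigma(k),-\sigma(X)),\qquad \Zcal=\widetilde K\times\tilde\pgot .
$$
The moment map is proper and $\Delta_\pgot(\Zcal)=\Pi$. The polar decomposition identifies $M$ with $\widetilde G=\widetilde U_\C$, and $\Omega$ is then a K\"ahler form. As $\pi_2(M)=0$, the manifold is non-resonant.

The fixed set of $(\tilde\gamma,\gamma)\in\tilde\agot\times\agot$ is $C=\{(k,X),\ k\gamma=\tilde\gamma,\ [\gamma,X]=0\}$. It is connected or empty, and it meets $\Zcal$ if and only if $\tilde\gamma\in\widetilde K\gamma$. The function $\Phi^{(\tilde\gamma,\gamma)}$ vanishes on $C$. Since $0\in\Pi$, every pair is supporting.

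Let $k\in\widetilde K$ satisfy $k\gamma=\tilde\gamma$. The ascending manifold of $C$ in $\widetilde G$ is the closed submanifold $C^+=k\widetilde P_\gamma$. Its normal space is $\tilde\ggot/{\rm Lie}(\widetilde P_\gamma)$. So (R1) is the conjunction of $c)$ and of the equality $d_\gamma+\tilde d_{\tilde\gamma}=\dim_\C\widetilde U\gamma$, which is implied by $b)$. The class $\eta$ of $C^+$ extends $u_C$, and $\hat\eta$ is the class of
$$
\{(g,\tilde x,x)\in\widetilde G\times\widetilde U\gamma\times U\gamma,\ \tilde x=g\,\iota(x)\}.
$$
Hence $\deg\eta=\int_{X_\gamma}\iota^*[\widetilde X_{\tilde\gamma}]$. In view of the last assertion of Proposition \ref{prop:inequality}, conditions (R1) and (R2) together are equivalent to $b)$ and $c)$.

It remains to compute stabilizers. At $z=(k,X)\in\Zcal$, the stabilizer in $\tilde\pgot\times\pgot$ is $\{(k\beta,\beta),\ \beta\in\pgot,\ [\beta,X]=0\}$. Write $X=X_0+X_1$ with $X_0\in\pgot$ and $X_1\in\tilde\pgot\cap\ugot^\perp$. Then $\beta$ commutes with $X$ if and only if it commutes with $X_0$ and $X_1$. If $z\in C$, we may assume that $X_0\in\agot$ after conjugating by $K_\gamma^0$. The stabilizer then contains a copy of the common kernel in $\agot$ of the weights in $\Sigma$ that vanish on $\gamma$. It is equal to this copy when $X_0$ is regular and $X_1$ has a non-zero component in the real weight space of $\ugot^\perp$ attached to each such pair of opposite weights. Such an $X_1$ exists: a general element of $\agot$ acts invertibly on each of these spaces and exchanges the two eigenspaces of $\sigma$. So regularity is equivalent to $a)$, and $a)$ implies that $\gamma$ is rational.

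The same computation with $\gamma=0$ gives a point of $\Zcal$ with trivial stabilizer in $\tilde\pgot\times\pgot$. At this point $\Phi:\Zcal\to\tilde\pgot\times\pgot$ is a submersion, so $\Pi$ has non-empty interior. We conclude by Theorem \ref{th:main}. $\Box$

\section{Appendix}

We prove Proposition \ref{prop:extension}.

Suppose first that $M$ is a compact Hamiltonian $U$-orbifold. The function $\Phi^\gamma$ is Morse-Bott, and Morse theory applies with rational coefficients \cite{LT}. The circle generated by $\gamma$ is central in $U_\gamma$. It fixes each critical component, and has no non-zero fixed vector in its negative normal bundle. By the Atiyah-Bott lemma \cite[Proposition 13.4]{AB}, the equivariant Euler class of this bundle is not a zero divisor. The long exact sequences of consecutive sublevel sets therefore break into short exact sequences, and $H^*_{U_\gamma}(M)\to H^*_{U_\gamma}(M^{\leq c})$ is onto.

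Now let $M$ be a manifold with proper moment map. Rational cohomology is dual to homology. So it suffices to prove that $u_C$ vanishes on every equivariant cycle $a$ of $M^{\leq c}$ that bounds a chain in $M$. The cycle and the chain are carried by a compact subset of $M$.

We apply the non-abelian symplectic cut of Woodward and Meinrenken (\cite[\S8]{Woo96}, \cite[\S6]{Mei}; see also \cite{MT}). We cut along a large generic polytope of $\tgot_+$, whose outer normals are the fundamental coweights and plus or minus a rational basis of the center. This gives an invariant open subset $M_0\subset M$ containing our compact set, and a compact Hamiltonian $U$-orbifold $\overline M$ containing $M_0$ as an open subset. The complement $\overline M\setminus M_0$ is a finite union of closed invariant symplectic suborbifolds.

Let $\overline C$ be a component of $\overline M^{\,\gamma}$ that meets $C\cap M_0$. Then $\overline C\setminus M_0$ is a finite union of proper symplectic suborbifolds of $\overline C$, so it has codimension at least two. Hence $\overline C\cap M_0$ is connected, and it is contained in $C$. The sum of the classes $u_{\overline C}$ over all such components therefore agrees with $u_C$ on $M_0^{\leq c}$. By the compact case, this sum extends to $\overline M$. Since $a$ bounds in $M_0$, we get $\langle u_C,a\rangle=0$. $\Box$

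\end{document}
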